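\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ric}{\textup{Ric}}
\newcommand{\vol}{\textup{vol}}
\newcommand{\Hodge}{\mathord{*}}
\newcommand{\bw}{\wedge}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Closed $G_2$ structures with non-positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compact manifolds with a closed $G_2$ structure of non-positive Ricci curvature whose torsion has maximal rank at some point. They are locally homogeneous, and are finitely covered by mapping tori of hyperbolic automorphisms of complex three-dimensional tori. With no assumption on the rank, we show that a non-parallel closed $G_2$ structure of non-positive Ricci curvature on a compact manifold is not exact, and that Hitchin's volume functional is unbounded on its cohomology class. We also give a sharp lower bound for the distance from its dual four-form to the closed forms.
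\end{abstract}

\maketitle

\section{Introduction}

A $G_2$ structure on a $7$-manifold $M$ is given by a positive three-form $\phi$, which determines a metric $g$ and an orientation. The structure is \emph{closed} if $d\phi=0$. Its torsion is then a single two-form $\tau$, and the scalar curvature is $s_g=-\tfrac12\abs\tau^2$. When $\tau=0$ the holonomy of $g$ lies in $G_2$ and $\phi$ is called \emph{parallel}. At each point $\tau$ has rank $0$, $4$ or $6$, and rank $6$ is the generic case. In this paper manifolds are connected and have no boundary.

Since the scalar curvature has a sign, one may ask when the Ricci curvature has the same sign. For arbitrary metrics this is no restriction on $M$, by Lohkamp's theorem~\cite{Loh}. For closed $G_2$ structures on compact manifolds the situation is different. Cleyton and Ivanov~\cite{CI1} and Bryant~\cite{Br} showed that the Einstein ones are parallel, and Payne~\cite{Pay} showed that the Ricci tensor is never negative definite.

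The borderline condition $\Ric\leqslant0$ does have non-parallel solutions. The best known are Bryant's \emph{extremally Ricci pinched} structures, defined by $d\tau=\tfrac16\abs\tau^2\phi+\tfrac16\Hodge(\tau\bw\tau)$, see~\cite{Br,KL}. Cleyton and Ivanov~\cite{CI2} placed these in the curvature decomposition of $G_2$ manifolds and studied the subclass with parallel torsion. Recently Kennon~\cite{Ken2} characterised them by the two-sided bound $\tfrac13s_g\,g\leqslant\Ric\leqslant0$. On a compact manifold their torsion never has rank $6$.

Here we assume only the upper bound. Our main result determines all solutions whose torsion is generic somewhere. For real numbers $a=(a_1,a_2,a_3)$ with sum zero, consider on $\mathbb C^3\times\mathbb R$ the three-form
\begin{equation}\label{eq:model}
\phi_a=\sum_{j=1}^3e^{a_jt}\,dx_j\bw dy_j\bw dt+\operatorname{Re}(dz_1\bw dz_2\bw dz_3).
\end{equation}
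It is a left-invariant closed $G_2$ structure on a solvable group $\mathbb C^3\rtimes\mathbb R$. These forms are known, and belong to the almost Abelian family studied by Freibert~\cite{Fre} and Lauret~\cite{Lau}.

\begin{theorem}\label{thm:main}
Let $M$ be a compact manifold with a closed $G_2$ structure $\phi$. The following are equivalent.
\begin{enumerate}[$(a)$]
\item $\Ric\leqslant0$, and $\tau^3$ is non-zero at some point.
\item The universal cover of $(M,\phi)$ is isomorphic to $(\mathbb C^3\times\mathbb R,\phi_a)$ for some $a$ with $a_1a_2a_3\neq0$.
\end{enumerate}
In this case $M$ fibres over the circle with flat fibres. A finite cover of $M$ is the mapping torus of an affine automorphism of a complex torus $\mathbb C^3/\Lambda$, whose linear part is diagonalisable, has determinant one and has no eigenvalue of modulus one. Every such mapping torus carries a structure as in~$(a)$.
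\end{theorem}

Thus a curvature inequality and an open condition at a single point force local homogeneity. We do not assume any symmetry or analyticity, or that the scalar curvature is constant.

Without the condition on the rank we have the following.

\begin{theorem}\label{thm:general}
Let $M$ be compact, and let $\phi$ be a closed, non-parallel $G_2$ structure on $M$ with $\Ric\leqslant0$.
\begin{enumerate}[$(a)$]
\item Either $(M,\phi)$ is as in Theorem~\ref{thm:main}, or $\tau\bw\tau$ is closed and its kernel is a foliation of $\{\tau\neq0\}$ by associative submanifolds.
\item The form $\phi$ is not exact.
\item For every $r\geqslant0$ the form $\phi+r\,d\tau$ is a closed $G_2$ structure, and its volume tends to infinity with $r$.
\item Every closed four-form $\chi$ satisfies $\max_M\abs{\chi-\Hodge\phi}\geqslant\sqrt2$. This constant is optimal.
\end{enumerate}
\end{theorem}

For extremally Ricci pinched structures, the foliation in~(a) is due to Bryant~\cite{Br}, statement~(b) is in~\cite{Ken1}, and the ray in~(c) was studied by Fino and Raffero~\cite{FR}.

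\begin{corollary}\label{cor:main}
A closed $G_2$ structure on a compact manifold with $b_3=0$, such as $S^7$, has positive Ricci curvature in some direction. A compact Laplacian soliton with $\Ric\leqslant0$ is parallel.
\end{corollary}

These results fall short of a complete classification. We do not determine the structures in the second alternative of Theorem~\ref{thm:general}(a). In particular, we do not know whether one exists on a simply connected manifold.

The proof of Theorem~\ref{thm:main} starts from the integral identity used by Bryant and Payne. Its equality case gives, on the open set where $\tau$ has rank $6$, a harmonic one-form $\theta$ with $\Ric=-\tfrac12\theta\otimes\theta$. We show in section~\ref{sec:six} that the ratio $\abs{\tau^3}/\abs\tau$ is locally constant there. The numerator and denominator have different degrees, so the rank cannot drop and $\theta$ is globally defined. Bochner's formula for $\theta$ has a curvature term of the unfavourable sign, but the structure equations determine a component of $\nabla\theta$ that cancels this term exactly. The flow dual to $\theta$ is then hyperbolic, and this forces the leaves of $\ker\theta$ to be flat. Theorem~\ref{thm:general} is proved in section~\ref{sec:any}, and the examples are given in section~\ref{sec:ex}.

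\section{The fundamental three-form}

We use the conventions of~\cite{CI2}. Given an orthonormal coframe $e^1,\dots,e^7$, put
\begin{gather*}
\omega_1=e^{12},\qquad\omega_2=e^{34},\qquad\omega_3=e^{56},\qquad
\omega=\omega_1+\omega_2+\omega_3,\qquad\eta=e^7,\\
\psi^+=e^{135}-e^{245}-e^{146}-e^{236},\qquad
\psi^-=-e^{246}+e^{136}+e^{235}+e^{145}.
\end{gather*}
The coframe is \emph{adapted} if
\begin{equation}\label{eq:phi}
\phi=\omega\bw\eta+\psi^+,\qquad\text{and then}\qquad
\Hodge\phi=\tfrac12\omega^2+\psi^-\bw\eta.
\end{equation}
We write $\abs\cdot$ for the norm on forms in which the monomials are orthonormal, and $\norm\cdot$ for the tensor norm. Symmetric two-tensors are identified with endomorphisms using $g$.

For a symmetric tensor $h$ set $\lambda_3(h)=\sum h_{ij}\,e^i\bw i_{e_j}\phi$. Then $\lambda_3(g)=3\phi$. Traceless tensors are mapped isomorphically onto $\Lambda^3_{27}$, with $\abs{\lambda_3(h)}^2=2\norm h^2$, see~\cite[\S2]{CI2}. Hence, for all symmetric $h$ and $k$,
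\begin{equation}\label{eq:inner}
\inp{\lambda_3(h)}{\lambda_3(k)}=2\inp hk+\tr h\,\tr k.
\end{equation}
Let $g_j$ denote the metric of the plane spanned by $e_{2j-1},e_{2j}$. From~\eqref{eq:phi} we read off
\begin{equation}\label{eq:diag}
\lambda_3(g_j)=2\omega_j\bw\eta+\psi^+,\qquad
\lambda_3(\eta\otimes\eta)=\omega\bw\eta.
\end{equation}

Every element $\tau$ of $\Lambda^2_{14}\cong\mathfrak g_2$ is conjugate to an element of a fixed maximal torus. So there is an adapted coframe in which
\begin{equation}\label{eq:normal}
\tau=a_1\omega_1+a_2\omega_2+a_3\omega_3,\qquad a_1+a_2+a_3=0.
\end{equation}
In such a coframe put
\[
u=\abs\tau,\qquad p=a_1a_2a_3,\qquad A=\sum a_jg_j,\qquad
\varpi=\sum a_j^2\omega_j.
\]
The tensor $A^2=\sum a_j^2g_j$ equals $\inp{i_\cdot\tau}{i_\cdot\tau}$, so it does not depend on the coframe. For $\{i,j,k\}=\{1,2,3\}$ we have $a_j+a_k=-a_i$ and $2a_ja_k=2a_i^2-u^2$. With~\eqref{eq:diag} these give
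\begin{gather}
\tau\bw\psi^+=0,\qquad\tau\bw\omega^2=0,\qquad
\tau\bw\varpi=-\tfrac12p\,\omega^2,\qquad\Hodge(\tau^3)=6p\,\eta,
\label{eq:alg1}\\
\Hodge(\tau\bw\tau)=(2\varpi-u^2\omega)\bw\eta
=\lambda_3\bigl(A^2-\tfrac13u^2g\bigr),\label{eq:alg2}\\
\lambda_3(A)=2\tau\bw\eta,\qquad\Hodge(\tau\bw\eta)=-\tau\bw\omega,
\qquad\norm A^2=2u^2.\label{eq:alg3}
\end{gather}

Changing the signs of $e^2,e^4,e^6,e^7$ preserves $\phi$ and changes the sign of each $a_j$. When $\tau$ has rank $6$ we may, and always will, take $p>0$. Then
\[
\eta=\Hodge(\tau^3)/\abs{\tau^3},\qquad\omega=i_\nu\phi,\qquad
\tau=\omega(A\cdot,\cdot),\qquad\varpi=\omega(A^2\cdot,\cdot),
\]
where $\nu$ is the unit vector dual to $\eta$. So $p$, $\eta$, $\omega$, $\psi^\pm$, $A$ and $\varpi$ are smooth functions of $\phi$ and $\tau$ on the set of rank $6$, even where two of the $a_j$ coincide.

\section{Ricci curvature of closed $G_2$ structures}

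Let $\phi$ be closed. Its torsion is the section $\tau$ of $\Lambda^2_{14}$ with $d\Hodge\phi=\tau\bw\phi$. We recall the following standard formulas, see~\cite[\S4.6]{Br} and~\cite[\S\S3,4,6]{CI2}:
\begin{gather}
\nabla_Y\phi=-\tfrac12\,i_{(i_Y\tau)^\sharp}\Hodge\phi,\qquad
s_g=-\tfrac12u^2,\label{eq:nabla}\\
d\tau=\tfrac17u^2\phi+(d\tau)_{27},\qquad
\lambda_3(\Ric_0)=\bigl(-d\tau+\tfrac12\Hodge(\tau\bw\tau)\bigr)_{27}.\notag
\end{gather}
By~\eqref{eq:alg2} the form $\Hodge(\tau\bw\tau)$ has no component in $\Lambda^3_7$, and its component along $\phi$ is $-\tfrac17u^2\phi$. Restoring the traces therefore gives
\begin{equation}\label{eq:ric}
d\tau=\tfrac12\Hodge(\tau\bw\tau)-\lambda_3(\Ric).
\end{equation}

The next lemma is the equality case of the argument of Bryant and Payne, see also~\cite{Ken2}.

\begin{lemma}\label{lem:payne}
Suppose $M$ is compact, $\phi$ is closed and $\Ric\leqslant0$. Then $d(\tau^3)=0$, and at each point the Ricci endomorphism vanishes on $(\ker\tau)^\perp$. Where $\tau=0$ the whole Ricci tensor vanishes.
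\end{lemma}

\begin{proof}
We have $\abs{\tau\bw\tau}^2=u^4$ and $\tr A^2=2u^2$. Equations~\eqref{eq:inner} and~\eqref{eq:alg2} give
\[
\inp{\lambda_3(\Ric)}{\Hodge(\tau\bw\tau)}
=2\inp\Ric{A^2}-u^2s_g=2\inp\Ric{A^2}+\tfrac12u^4.
\]
So~\eqref{eq:ric} yields
\begin{equation}\label{eq:cube}
d(\tau^3)=3\inp{d\tau}{\Hodge(\tau\bw\tau)}\,\vol=-6\inp\Ric{A^2}\,\vol.
\end{equation}
The right-hand side is non-negative and has integral zero, so it vanishes. Now $A^2$ is positive definite on $(\ker\tau)^\perp$ and zero on $\ker\tau$. Hence $\Ric(Y,Y)=0$ for $Y\perp\ker\tau$. As $\Ric$ is semi-definite, such $Y$ lie in its kernel. Where $\tau=0$ the Ricci tensor is semi-definite and traceless, and so is zero.
\end{proof}

\begin{remark}
It is enough to assume that the sum of the two largest Ricci eigenvalues is non-positive, since on a compact manifold this implies $\Ric\leqslant0$. Indeed, let $r_1\geqslant\dots\geqslant r_7$ be the eigenvalues and suppose $r_1+r_2\leqslant0$. Then each $\inp\Ric{g_j}$ is non-positive, and integrating~\eqref{eq:cube} shows that it is zero wherever $a_j\neq0$. So where $\tau\neq0$ the Ricci tensor has trace zero on some $4$-plane. Where $\tau=0$ it has trace zero. In both cases $r_1+r_2+r_3+r_4\geqslant0$, and this forces $r_1=r_2=r_3=r_4=0$.
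\end{remark}

\section{Torsion of rank six}\label{sec:six}

Throughout this section $M$ is compact, $\phi$ is closed, $\Ric\leqslant0$, and the open set $U=\{\tau^3\neq0\}$ is not empty. On $U$ put
\[
\theta=u\,\eta,\qquad X=u\,\nu.
\]
The kernel of $\tau$ is spanned by $\nu$. So Lemma~\ref{lem:payne} and the value of $s_g$ determine the Ricci tensor, and then~\eqref{eq:diag}, \eqref{eq:alg2} and~\eqref{eq:ric} determine $d\tau$:
\begin{equation}\label{eq:six}
\Ric=-\tfrac12\,\theta\otimes\theta,\qquad d\tau=\varpi\bw\eta
\qquad\text{on }U.
\end{equation}

\subsection{A harmonic one-form}

\begin{lemma}\label{lem:harm}
The form $\theta$ is closed and coclosed on $U$.
\end{lemma}

\begin{proof}
The contracted Bianchi identity $\Div\Ric=\tfrac12ds_g$ reads
\[
(\Div X)\,\theta+\nabla_X\theta=\tfrac12d\abs\theta^2,
\qquad\text{that is}\qquad(\Div X)\,\theta+i_Xd\theta=0.
\]
Evaluating on $X$ gives $\Div X=0$, and then $i_Xd\theta=0$.

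Next, differentiate the second equation of~\eqref{eq:six} and restrict to $\ker\eta$. This gives $(\varpi\bw d\eta)|_{\ker\eta}=0$. The form $\varpi$ is non-degenerate on $\ker\eta$. In dimension six, the wedge product with a non-degenerate two-form is injective on two-forms. So $d\eta$, and with it $d\theta$, vanishes on $\ker\eta$. Together with $i_Xd\theta=0$ this shows that $d\theta=0$.
\end{proof}

\begin{proposition}\label{prop:rank}
The torsion has rank $6$ at every point of $M$, and $p/u$ is constant.
\end{proposition}

\begin{proof}
Put $c=p/u$ on $U$, so that $p\,\eta=c\,\theta$. Equations~\eqref{eq:alg1} and~\eqref{eq:six} give
\[
\tau\bw d\tau=-\tfrac12p\,\omega^2\bw\eta=-c\,\theta\bw\Hodge\phi.
\]
The left-hand side is closed. So is $\theta\bw\Hodge\phi$, because $d\theta=0$ and
\[
\theta\bw d\Hodge\phi=\theta\bw\tau\bw\phi=\theta\bw\tau\bw\psi^+=0.
\]
Therefore $dc\bw\eta\bw\omega^2=0$, which means that $dc$ vanishes on $\ker\eta$. On the other hand $6c\,\theta=\Hodge(\tau^3)$ is coclosed by Lemma~\ref{lem:payne}, and $\theta$ is coclosed by Lemma~\ref{lem:harm}. Hence $dc(X)=0$. So $c$ is locally constant.

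Let $U_0$ be a component of $U$, on which $c$ has the value $c_0>0$. The arithmetic-geometric mean inequality gives $p^2\leqslant(u^2/3)^3$. Since $p=c_0u$, we obtain on $U_0$
\[
u^4\geqslant27c_0^2,\qquad\abs{\tau^3}=6c_0u\geqslant6c_0(27c_0^2)^{1/4}.
\]
By continuity $\tau^3$ is non-zero on the closure of $U_0$. Thus $U_0$ is both open and closed in $M$.
\end{proof}

\subsection{The Bochner formula}

\begin{proposition}\label{prop:boch}
The eigenvalues $a_1,a_2,a_3$ are constant, and $\nabla\eta=\tfrac12A$.
\end{proposition}

\begin{proof}
The tensor $\nabla\theta$ is symmetric. Also $\nabla_X\phi=0$ by~\eqref{eq:nabla}, since $i_X\tau=0$. Hence
\begin{equation}\label{eq:lie}
d(u\omega)=\mathcal L_X\phi=\lambda_3(\nabla\theta).
\end{equation}
We pair this with $\lambda_3(A)$. As $A$ is traceless, \eqref{eq:inner} and~\eqref{eq:alg3} give
\[
\inp{\nabla\theta}A\,\vol=-d(u\omega)\bw\omega\bw\tau
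=-\tfrac12u\,d(\omega^2)\bw\tau,
\]
where the second equality uses $\omega^2\bw\tau=0$. Differentiating this last identity and using~\eqref{eq:six}, we find
\[
d(\omega^2)\bw\tau=-\omega^2\bw\varpi\bw\eta=-2u^2\,\vol.
\]
So $\inp{\nabla\theta}A=u^3$. Since $\norm A^2=2u^2$, it follows that
\begin{equation}\label{eq:square}
\norm{\nabla\theta-\tfrac12uA}^2=\norm{\nabla\theta}^2-\tfrac12u^4
=\norm{\nabla\theta}^2+\Ric(X,X).
\end{equation}
By Lemma~\ref{lem:harm} and Proposition~\ref{prop:rank}, $\theta$ is a smooth harmonic form on all of $M$. Bochner's formula says that the right-hand side of~\eqref{eq:square} has integral zero. Therefore $\nabla\theta=\tfrac12uA$.

Since $AX=0$, the length $u$ of $\theta$ is constant, and so $\nabla\eta=\tfrac12A$. By Proposition~\ref{prop:rank}, $p$ is constant too. The $a_j$ are the roots of $x^3-\tfrac12u^2x-p$, so they are constant.
\end{proof}

\subsection{The leaves}

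We now know that $\eta$ is closed. Equation~\eqref{eq:lie} becomes
\begin{equation}\label{eq:domega}
\mathcal L_\nu\phi=d\omega=\tau\bw\eta.
\end{equation}
Substitute this in $d\phi=0$ and in $d\Hodge\phi=\tau\bw\omega\bw\eta$, and also differentiate~\eqref{eq:six}. The result is
\begin{equation}\label{eq:closed}
d\psi^+=0,\qquad d\psi^-\bw\eta=0,\qquad d\varpi\bw\eta=0.
\end{equation}
So $\omega$, $\tau$, $\varpi$ and $\psi^\pm$ all restrict to closed forms on the leaves of $\ker\eta$.

For each of the distinct values $a$ among $a_1,a_2,a_3$, let $E_a\subset\ker\eta$ be the corresponding eigenbundle of $A$. All these values are non-zero.

\begin{lemma}\label{lem:flow}
The flow $\Phi_t$ of $\nu$ preserves $\eta$, $\psi^+$ and each $E_a$. On $E_a$ it satisfies $\Phi_t^*g=e^{at}g$ and $\Phi_t^*\omega=e^{at}\omega$.
\end{lemma}

\begin{proof}
Cartan's formula, \eqref{eq:six}, \eqref{eq:domega} and~\eqref{eq:closed} give
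\[
\mathcal L_\nu\eta=0,\qquad\mathcal L_\nu\psi^+=0,\qquad
\mathcal L_\nu\omega=\omega(A\cdot,\cdot),\qquad
\mathcal L_\nu\tau=\omega(A^2\cdot,\cdot).
\]
Differentiating $\tau=\omega(A\cdot,\cdot)$ now shows that the endomorphism $A$ of $\ker\eta$ is invariant under the flow. So its eigenbundles are invariant. Finally $\mathcal L_\nu g=2\nabla\eta=g(A\cdot,\cdot)$, and the scaling laws follow by integration.
\end{proof}

\begin{proposition}\label{prop:flat}
The leaves of $\ker\eta$ are flat, and $\omega$, $\psi^\pm$ and $A$ are parallel on each leaf.
\end{proposition}

\begin{proof}
The projection $\pi_a$ of $\ker\eta$ onto $E_a$ is a polynomial in $A$ of degree at most two, with constant coefficients. So $\omega(\pi_a\cdot,\cdot)$ is a constant linear combination of $\omega$, $\tau$ and $\varpi$, and is closed on the leaves. Its kernel $\bigoplus_{b\neq a}E_b$ is therefore integrable. As this holds for every $a$, each leaf is locally a product of manifolds tangent to the $E_a$.

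We next show that this product is Riemannian. Fix $b\neq a$. For sections $Y$ of $E_b$ and $V,W$ of $E_a$, put
\[
\beta(Y,V,W)=(\mathcal L_Yg)(V,W).
\]
The eigenbundles are orthogonal, so $\beta$ is a tensor, and it depends only on the splitting and on $g|_{E_a}$. By Lemma~\ref{lem:flow},
\[
\beta(\Phi_{t*}Y,\Phi_{t*}V,\Phi_{t*}W)=e^{at}\beta(Y,V,W).
\]
Let $C$ be the maximum of $\norm\beta$ on $M$. For unit vectors $Y,V,W$ the left-hand side is at most $Ce^{bt/2}e^{at}$ in absolute value. Thus $\abs{\beta(Y,V,W)}\leqslant Ce^{bt/2}$ for all real $t$. Since $b\neq0$, we conclude that $\beta=0$. In product coordinates this says that the metric on each factor is independent of the other factors. Hence each leaf is locally a Riemannian product, and $A$ is parallel on it.

The map $\Phi_t$ sends an integral manifold of $E_a$ homothetically onto another one, and multiplies sectional curvatures by $e^{-at}$. These curvatures are bounded, because $M$ is compact. As $a\neq0$, they vanish. So the leaves are flat.

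Finally, an $SU(3)$ structure on a $6$-manifold for which $\omega$, $\psi^+$ and $\psi^-$ are closed is parallel, see~\cite{CS}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume~(a). On the universal cover $\tilde M$ write $\eta=dt$. The flow of $\nu$ is complete, so it identifies $\tilde M$ with $L\times\mathbb R$, where $L=t^{-1}(0)$. Then $L$ is connected, simply connected and complete. By Proposition~\ref{prop:flat} we may identify it with $\mathbb C^3$ so that $\omega$ and $\psi^\pm$ are the standard constant forms and $A=\operatorname{diag}(a_1,a_2,a_3)$. Lemma~\ref{lem:flow} now shows that $\phi=\phi_a$. This proves~(b).

We turn to the topology of $M$. The deck group $\Gamma$ preserves $\phi$, and hence also $dt$, $\nu$, $\omega$, $\psi^\pm$ and $A$. So each $\gamma\in\Gamma$ has the form
\begin{equation}\label{eq:deck}
\gamma(z,t)=(B_\gamma z+v_\gamma,\;t+\ell_\gamma),\qquad
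B_\gamma=e^{-\ell_\gamma A/2}k_\gamma,
\end{equation}
where $k_\gamma$ lies in the centraliser $K$ of $A$ in $SU(3)$. In particular $\Gamma$ acts affinely on $\mathbb C^3$. We claim that the image of the homomorphism $\ell\colon\Gamma\to\mathbb R$ is discrete. The proof is the commutator argument familiar from Bieberbach's theorem.

Suppose the claim is false, and fix a small $\varepsilon>0$. Choose elements $\gamma_n$ for which the numbers $\ell_{\gamma_n}$ are distinct and tend to zero. As $K$ is compact, we may assume that $k_{\gamma_n}$ converges. A suitable quotient $\gamma=\gamma_n\gamma_m^{-1}$ then has $\ell_\gamma\neq0$, and $B=B_\gamma$ satisfies $\norm{B-1}<\varepsilon$ in the operator norm. No eigenvalue of $B$ has modulus one. So $\gamma$ has a unique fixed point in $\mathbb C^3$, which we take as the origin.

Let $\sigma\in\Gamma$ be arbitrary, and define
\[
\delta_0=\sigma\gamma\sigma^{-1},\qquad
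\delta_{n+1}=\delta_n^{-1}\gamma\,\delta_n\gamma^{-1}.
\]
Write the action of $\delta_n$ on $\mathbb C^3$ as $z\mapsto D_nz+w_n$. Then $D_0=k_\sigma Bk_\sigma^{-1}$, so $\norm{D_0-1}<\varepsilon$. Moreover
\[
D_{n+1}=D_n^{-1}BD_nB^{-1},\qquad w_{n+1}=D_n^{-1}(B-1)w_n.
\]
If $\varepsilon$ is small enough, independently of $\sigma$, both $\norm{D_n-1}$ and $\abs{w_n}$ are at least halved at each step. Also $\ell_{\delta_n}=0$ for $n\geqslant1$. So $\delta_n$ converges to the identity of $\tilde M$. Since $\Gamma$ is discrete, $\delta_n=1$ for large $n$.

If $\delta_{n+1}$ fixes $0$, then $\gamma$ fixes $\delta_n(0)$, and so $\delta_n(0)=0$. By descending induction $\delta_0$ fixes $0$. Its only fixed point is $\sigma(0)$. Hence $v_\sigma=0$ for every $\sigma\in\Gamma$. But then the unbounded function $\sum e^{a_jt}\abs{z_j}^2$ descends to the compact manifold $M$. This contradiction proves the claim.

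The function $t$ does not descend to $M$ either, so $\ell(\Gamma)=\ell_0\mathbb Z$ with $\ell_0>0$. Thus $t\colon M\to\mathbb R/\ell_0\mathbb Z$ is a fibration, whose fibre is the compact flat manifold $\mathbb C^3/\ker\ell$. By Bieberbach's theorem the translations in $\ker\ell$ form a lattice $\Lambda\subset\mathbb C^3$ of finite index in $\ker\ell$. This lattice is normal in $\Gamma$. Choose $\gamma_0\in\Gamma$ with $\ell_{\gamma_0}=\ell_0$. The group generated by $\Lambda$ and $\gamma_0$ has finite index in $\Gamma$, and the corresponding cover is the mapping torus of the map induced by $\gamma_0$ on $\mathbb C^3/\Lambda$. By~\eqref{eq:deck} its linear part is diagonalisable, has determinant one, and has eigenvalues of modulus $e^{-\ell_0a_j/2}\neq1$.

The implication from~(b) to~(a) and the last assertion of the theorem are verified in section~\ref{sec:ex}.\qed

\section{Torsion of arbitrary rank. Proof of Theorem~\ref{thm:general}}\label{sec:any}

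In an adapted coframe write $\phi=\phi_1+\dots+\phi_7$, where the $\phi_I$ are the seven monomials of~\eqref{eq:phi}, taken with their signs.

\begin{lemma}\label{lem:pos}
Suppose $M$ is compact, $\phi$ is closed and $\Ric\leqslant0$. At each point there is an adapted coframe in which
\[
d\tau=\sum_Ix_I\phi_I,\qquad0\leqslant x_I,\qquad\sum_Ix_I=u^2,\qquad
\sum_Ix_I^2\leqslant\tfrac12u^4.
\]
At points where $\tau^3=0$ one has $\tau\bw d\tau=0$.
\end{lemma}

\begin{proof}
Where $\tau=0$, Lemma~\ref{lem:payne} and~\eqref{eq:ric} give $d\tau=0$. Where $\tau$ has rank $6$ the statement follows from~\eqref{eq:six}, since $\sum a_j^4=\tfrac12u^4$.

Where $\tau$ has rank $4$ we may write $\tau=a(e^{12}-e^{34})$. Its kernel is the associative plane $P$ spanned by $e_5,e_6,e_7$. The stabiliser of $\tau$ in $G_2$ acts on $P$ as the full group $SO(3)$. By Lemma~\ref{lem:payne} we may therefore assume that
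\[
\Ric=-\sum_{j=5}^7\rho_j\,e^j\otimes e^j,\qquad\rho_j\geqslant0,\qquad
\rho_5+\rho_6+\rho_7=\tfrac12u^2.
\]
Here $\Hodge(\tau\bw\tau)=-u^2e^{567}$. So the terms in $e^{567}$ cancel in~\eqref{eq:ric}, and we are left with
\[
d\tau=\rho_5(e^{135}-e^{245})-\rho_6(e^{146}+e^{236})+\rho_7(e^{127}+e^{347}).
\]
Both assertions can be read off from this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) If Theorem~\ref{thm:main} does not apply, then $\tau^3\equiv0$, and $\tau\bw\tau$ is closed by Lemma~\ref{lem:pos}. On $\{\tau\neq0\}$ it is a nowhere vanishing decomposable form with kernel $P$. Hence $P$ is integrable.

(b) It is enough to find a closed four-form whose wedge product with $\phi$ has non-zero integral. If $\tau^3\equiv0$ take $\tau\bw\tau$, for which $\phi\bw\tau\bw\tau=-u^2\vol$. Otherwise take $\psi^-\bw\eta$. It is globally defined by Proposition~\ref{prop:rank} and closed by~\eqref{eq:closed}, and $\phi\bw\psi^-\bw\eta=4\,\vol$.

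(c) The index sets of the $\phi_I$ are the lines of the Fano plane, whose incidence matrix is invertible. So for any positive numbers $y_I$, the form $\sum y_I\phi_I$ is obtained from $\phi$ by rescaling the $e^i$ by positive factors. It is thus a $G_2$ three-form. Each index lies on three lines, so its volume form is $(\prod y_I)^{1/3}\vol$. Apply this with $y_I=1+rx_I$. We find that $\phi+r\,d\tau$ is a closed $G_2$ structure, of volume at least
\[
\int_M(1+ru^2)^{1/3}\,\vol.
\]
This tends to infinity with $r$, as $u\not\equiv0$.

(d) By Lemma~\ref{lem:pos} we have $d\tau\bw\Hodge\phi=u^2\vol$ and $\abs{d\tau}\leqslant u^2/\sqrt2$. If $\chi$ is closed, Stokes' theorem gives
\[
0=\int_Md\tau\bw\chi\geqslant
\int_Mu^2\Bigl(1-\frac{\abs{\chi-\Hodge\phi}}{\sqrt2}\Bigr)\vol.
\]
So $\abs{\chi-\Hodge\phi}$ cannot be less than $\sqrt2$ everywhere. Equality is attained in Example~\ref{ex:sharp}.
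\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A parallel $\phi$ is harmonic, so it is not exact. With Theorem~\ref{thm:general}(b), this shows that no exact $G_2$ structure on a compact manifold has $\Ric\leqslant0$. The first statement follows.

A Laplacian soliton is a closed $\phi$ with $d\tau=\lambda\phi+\mathcal L_Y\phi$, for a constant $\lambda$ and a vector field $Y$. If $\lambda\neq0$ then $\phi$ is exact, so $\Ric\leqslant0$ forces $\lambda=0$. The wedge product with $\Hodge\phi$ then gives $u^2=3\Div Y$, and integration gives $\tau=0$.
\end{proof}

\section{Examples}\label{sec:ex}

For the form $\phi_a$ of~\eqref{eq:model}, an adapted coframe is
\[
e^{2j-1}=e^{a_jt/2}dx_j,\qquad e^{2j}=e^{a_jt/2}dy_j,\qquad\eta=dt.
\]
Since $\sum a_j=0$, we have $d\psi^\pm=0$. Also $d\omega_j=a_j\omega_j\bw\eta$. It follows that $d\phi_a=0$ and that $d\Hodge\phi_a=\tau\bw\phi_a$ with $\tau=\sum a_j\omega_j$. Then $d\tau=\varpi\bw\eta$, and~\eqref{eq:ric} gives
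\[
\Ric=-\tfrac12(a_1^2+a_2^2+a_3^2)\,dt\otimes dt.
\]
So $\Ric\leqslant0$, and $\tau^3\neq0$ exactly when $a_1a_2a_3\neq0$. This shows that~(b) implies~(a) in Theorem~\ref{thm:main}.

Now let $z\mapsto Bz+v$ be an affine automorphism of a complex torus $\mathbb C^3/\Lambda$, with $B$ diagonalisable and of determinant one. Choose coordinates in which $B=\operatorname{diag}(\mu_1,\mu_2,\mu_3)$, and put $a_j=-2\log\abs{\mu_j}$. Then $\phi_a$ is invariant under $\Lambda$ and under $(z,t)\mapsto(Bz+v,t+1)$, so it descends to the mapping torus. If no $\mu_j$ has modulus one, its torsion has rank $6$. This completes the proof of Theorem~\ref{thm:main}.

\begin{example}
The polynomial $x^3-3x-1$ has three real roots. Their product is $1$, and none of them is $\pm1$. So its companion matrix acts on $\mathbb C^3/\mathbb Z[i]^3$ as an automorphism of the required kind.
\end{example}

\begin{example}\label{ex:sharp}
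Let $B=\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)\oplus(1)$ act on $\mathbb C^3/\mathbb Z[i]^3$. Now $a_1=-a_2\neq0$ and $a_3=0$, so the torsion has rank $4$. The four-form $\chi=\omega_1\bw\omega_2+\psi^-\bw\eta$ is closed and descends to the mapping torus. The difference $\Hodge\phi_a-\chi=(\omega_1+\omega_2)\bw\omega_3$ has norm $\sqrt2$ everywhere. So the constant in Theorem~\ref{thm:general}(d) cannot be increased.
\end{example}

\end{document}
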